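\documentclass[a4paper, oneside, 11pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\title{\textbf{The structure of mean equicontinuous factor maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\let\epsilon=\varepsilon

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{theorem**}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\begin{document}
\maketitle

\begin{abstract}
We prove that a factor map between arbitrary actions of a countable amenable group is mean equicontinuous if and only if it is a topo-isomorphic factor map followed by an equicontinuous one. This removes minimality and weak mean equicontinuity from the structure theorems of Hauser and answers both of his questions. In the second part we weaken mean equicontinuity itself. Over a minimal base, the plain $\epsilon$-$\delta$ condition for the Weyl pseudometric along the fibres already implies the decomposition, and it forces this pseudometric to be continuous on the fibre relation. The bases over which this condition suffices are exactly the finite unions of minimal sets. Over a minimal base it is even enough to test one F\o lner sequence, provided that the sequence is two-sided or the group is virtually nilpotent. A minimal and uniquely ergodic action of the lamplighter group shows that this proviso cannot be dropped. We also describe the maximal mean equicontinuous intermediate factor over a minimal base.
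\end{abstract}

\section{Introduction}\label{sec:introduction}

Mean equicontinuity, which goes back to Fomin \cite{Fomin}, asks that the orbits of nearby points stay close on average. Its basic structure theorem states that an action is mean equicontinuous if and only if it is a topo-isomorphic extension of an equicontinuous action \cite{DG, FGL, LTY, QZ}. This article is concerned with the version of this theorem for factor maps.

Throughout, $G$ is a countably infinite amenable group. For an action of $G$ on a compact metric space $(X,d)$ and a left F\o lner sequence $\mathcal{F}=(F_n)$, the \emph{Besicovitch} and \emph{Weyl pseudometrics} are
\[D^\mathcal{F}(x,x'):=\limsup_{n\to\infty}\frac{1}{|F_n|}\sum_{g\in F_n}d(g.x,g.x')
\qquad\text{and}\qquad D:=\sup_{\mathcal{F}}D^\mathcal{F}.\]
Given a factor map $\pi\colon X\to Y$, we call $Y$ the \emph{base} and write $R(\pi)$ for the set of pairs that lie in a common fibre. The following notion is due to Hauser \cite{H}.

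\begin{definition}\label{def:ME}
A factor map $\pi$ is \emph{mean equicontinuous} if every convergent sequence $(x_n,x_n')\to(x,x')$ in $R(\pi)$ satisfies
\[D(x_n,x_n')\to0\quad\Longleftrightarrow\quad D(x,x')=0.\]
\end{definition}

The main results of \cite{H} are as follows. If $X$ is minimal or weakly mean equicontinuous, then a mean equicontinuous $\pi$ factors as $\psi\circ\phi$ with $\phi$ topo-isomorphic and $\psi$ equicontinuous \cite[Theorems 10.1 and 10.3]{H}. If $X$ is weakly mean equicontinuous, the converse holds \cite[Theorem 11.1]{H}. Here weak mean equicontinuity means that every orbit closure carries a unique invariant measure and that this measure depends continuously on the point. Two questions are raised in \cite{H}: whether the decomposition exists in general, and whether the converse holds in general, or at least for minimal actions. Later work has treated diam-mean equicontinuity \cite{H2}, the maximal mean equicontinuous factor \cite{HL} and multivariate mean equicontinuity \cite{Liu}, but to our knowledge these two questions have remained open.

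Both answers are positive. We write $RP(\pi)$ and $BP(\pi)$ for the $\pi$-regionally proximal and the $\pi$-Banach proximal relation, which are recalled in Section \ref{sec:preliminaries}.

\begin{theorem**}{\ref{the:structure}}
For any factor map $\pi\colon X\to Y$ the following are equivalent.
\begin{itemize}
\item[(i)] $\pi$ is mean equicontinuous.
\item[(ii)] $\pi=\psi\circ\phi$ with $\phi$ topo-isomorphic and $\psi$ equicontinuous.
\item[(iii)] $RP(\pi)=BP(\pi)$.
\item[(iv)] Every invariant measure on $RP(\pi)$ is concentrated on the diagonal.
\end{itemize}
\end{theorem**}

For $G=\mathbb{Z}$ and a one-point base, criterion (iii) is due to Qiu and Zhao \cite{QZ}. We also show that if $\phi$ is topo-isomorphic, then $\psi\circ\phi$ is mean equicontinuous exactly when $\psi$ is (Theorem \ref{the:composition}). The proofs are short once $D$ is expressed through invariant measures on $X^2$.

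Our second aim is to obtain the decomposition from a weaker hypothesis. Two other definitions are considered in \cite{H}. One is the continuity of $D$ on $R(\pi)$. The other is the direct analogue of the definition for actions:
\begin{itemize}
\item[(M)] To every $\epsilon>0$ there corresponds a $\delta>0$ such that $D<\epsilon$ on the set $\{(x,x')\in R(\pi);\ d(x,x')<\delta\}$.
\end{itemize}
The first is strictly stronger than Definition \ref{def:ME} and the second is strictly weaker \cite[Examples 6.1 and 6.2]{H}. We show that both gaps close as soon as the base is minimal. No assumption on $X$ is needed, and $\pi$ need not be open.

\begin{theorem**}{\ref{the:minimal}}
For a factor map $\pi\colon X\to Y$ onto a minimal action the following are equivalent.
\begin{itemize}
\item[(i)] $\pi$ satisfies (M).
\item[(ii)] $D$ is continuous on $R(\pi)$.
\item[(iii)] $\pi$ is mean equicontinuous.
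\item[(iv)] $\pi=\psi\circ\phi$ with $\phi$ topo-isomorphic and $\psi$ equicontinuous.
\end{itemize}
\end{theorem**}

The difficulty is that (M) only compares points within one fibre, whereas (ii) compares different fibres. We pass between fibres by means of largest families of points that stay $\delta$-apart under the action. Such families were used by Barge and Kellendonk \cite{BK} to study the coincidence rank. Here they are used at every scale $\delta$, and are moved within a minimal set.

The theorem yields a dichotomy for minimal actions (Corollary \ref{cor:dichotomy}). Its proof also identifies the maximal mean equicontinuous intermediate factor over a minimal base (Theorem \ref{the:intermediate}). This is a relative counterpart of the description of the maximal mean equicontinuous factor by Hauser and Liu \cite{HL}. Moreover, the class of admissible bases can be determined completely.

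\begin{theorem**}{\ref{the:bases}}
An action $Y$ is a finite union of minimal sets if and only if every factor map onto $Y$ that satisfies (M) is mean equicontinuous.
\end{theorem**}

Finally, let (M$_\mathcal{F}$) denote the property (M) with $D^\mathcal{F}$ in place of $D$. For a one-point base, Fuhrmann, Gr\"oger and Lenz \cite[Theorem 1.3]{FGL} showed that (M$_\mathcal{F}$) implies mean equicontinuity if $G$ is abelian or if $X$ has an invariant measure of full support. For a one-point base without such assumptions the implication fails \cite{FGH}. We prove the following.

\begin{theorem**}{\ref{the:besicovitch}}
Let $Y$ be minimal and let $\mathcal{F}$ be a F\o lner sequence. Assume that $\mathcal{F}$ is two-sided or that $G$ is virtually nilpotent. Then a factor map onto $Y$ is mean equicontinuous if and only if it satisfies (M$_\mathcal{F}$).
\end{theorem**}

In contrast, the full support case of \cite{FGL} has no relative version. In Example \ref{exa:lamplighter} the action $X$ is minimal and uniquely ergodic and $D^\mathcal{F}$ is continuous on $R(\pi)$, yet $\pi$ is not mean equicontinuous.

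\section{Preliminaries}\label{sec:preliminaries}

All actions are actions of $G$ by homeomorphisms on non-empty compact metric spaces, and all measures are Borel probability measures. The diagonal of $X^2$ is denoted by $\Delta_X$. We often write a pair as a single letter $u=(x,x')$ and regard pseudometrics as functions on $X^2$. See \cite{Aus} for background.

\subsection{Actions}

The group acts diagonally on powers of $X$. A \emph{minimal set} is a non-empty closed invariant set in which every orbit is dense. Every non-empty closed invariant set $K$ contains one. The set $\mathcal{M}_G(K)$ of invariant measures on $K$ is non-empty and weak*-compact. For a bounded function $f$ on an action and a non-empty finite set $F\subseteq G$ we put
\[A_Ff(x):=\frac{1}{|F|}\sum_{g\in F}f(g.x).\]
We further put $\check d(u):=\inf_{g\in G}d(g.u)$ for $u\in X^2$. This function is invariant and upper semicontinuous. On a minimal set $M\subseteq X^2$ it has the constant value $\min_M d$. A pair $u$ is \emph{proximal} if $\check d(u)=0$.

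\subsection{Besicovitch and Weyl pseudometrics}

A sequence $(F_n)$ of non-empty finite subsets of $G$ is \emph{F\o lner} if $|gF_n\Delta F_n|/|F_n|\to0$ for all $g\in G$. It is \emph{two-sided} if in addition $|F_ng\Delta F_n|/|F_n|\to0$ for all $g\in G$. Since $G$ is infinite, $|F_n|\to\infty$. For any sequence $(g_n)$ in $G$, the sequence $(F_ng_n)$ is again F\o lner.

For a continuous pseudometric $p$ on $X$ we set $D_p^\mathcal{F}:=\limsup_n A_{F_n}p$ and $D_p:=\sup_\mathcal{F}D_p^\mathcal{F}$, so that $D=D_d$. These are pseudometrics and $D_p$ is invariant. If $\mathcal{F}$ is two-sided, then $D_p^\mathcal{F}$ is invariant as well. Note that $\check d\le D^\mathcal{F}\le D$. The \emph{Banach proximal} relation is $BP:=\{u\in X^2;\ D(u)=0\}$.

\subsection{Factor maps}

A \emph{factor map} $\pi\colon X\to Y$ is an equivariant continuous surjection. We write $\hat\pi:=\pi\times\pi$ and $BP(\pi):=BP\cap R(\pi)$. For $\delta>0$ let
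\[K_\delta(\pi):=\overline{\{u\in R(\pi);\ \check d(u)<\delta\}}.\]
These sets are closed and invariant, and they decrease as $\delta\to0$. Their intersection is the \emph{$\pi$-regionally proximal} relation $RP(\pi)$. Equivalently, $u\in RP(\pi)$ if there are $u_n\to u$ in $R(\pi)$ and $g_n\in G$ with $d(g_n.u_n)\to0$. From $\check d\le D$ we get $BP(\pi)\subseteq RP(\pi)$. If $\pi=\psi\circ\phi$, then $\hat\phi(R(\pi))=R(\psi)$ and $\hat\phi(RP(\pi))\subseteq RP(\psi)$.

The map $\pi$ is \emph{equicontinuous} if for each $\epsilon>0$ there is $\delta>0$ such that $d(g.u)<\epsilon$ whenever $g\in G$, $u\in R(\pi)$ and $d(u)<\delta$. It is \emph{topo-isomorphic} if for each $\mu\in\mathcal{M}_G(X)$ it is injective on a Borel set of full $\mu$-measure. This says that $\pi$ is an isomorphism of the measure spaces $(X,\mu)$ and $(Y,\pi_*\mu)$. The Borel set is not required to be a union of fibres.

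\section{Weyl pseudometrics and invariant measures}\label{sec:tools}

The first lemma is a form of the semi-uniform ergodic theorem. Closely related formulas appear in \cite{H2, LS}.

\begin{lemma}\label{lem:variational}
Let $p$ be a continuous pseudometric on $X$.
\begin{itemize}
\item[(i)] If $K\subseteq X^2$ is non-empty, closed and invariant, then
\[\sup_K D_p=\max_{\lambda\in\mathcal{M}_G(K)}\lambda(p)=\inf_F\max_K A_Fp,\]
where $F$ ranges over the non-empty finite subsets of $G$.
\item[(ii)] We have $D_p(u)=\max\{\lambda(p);\ \lambda\in\mathcal{M}_G(\overline{G.u})\}$ for all $u\in X^2$. In particular, $D_p$ is constant on every minimal subset of $X^2$.
\end{itemize}
\end{lemma}
\begin{proof}
'(i)': Call the three quantities $a$, $b$ and $c$. If $(F_n)$ is F\o lner and $u_n\in K$, then every cluster point of $|F_n|^{-1}\sum_{g\in F_n}\delta_{g.u_n}$ belongs to $\mathcal{M}_G(K)$. Hence $\limsup_n\max_KA_{F_n}p\le b$, which gives $a\le b$ and $c\le b$. Now let $\lambda\in\mathcal{M}_G(K)$. Then $\lambda(p)=\lambda(A_Fp)$ for all $F$, so $b\le c$. The reverse Fatou lemma gives $\lambda(p)\le\lambda(D_p^\mathcal{F})\le a$, so $b\le a$.

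'(ii)': Apply (i) to $K=\overline{G.u}$. Clearly $D_p(u)\le a$. Fix a F\o lner sequence $(F_n)$. Since $G.u$ is dense in $K$, there are $g_n\in G$ with $A_{F_ng_n}p(u)=A_{F_n}p(g_n.u)\ge c-1/n$. As $(F_ng_n)$ is F\o lner, $D_p(u)\ge c$.
\end{proof}

\begin{lemma}\label{lem:neighbourhood}
Let $\pi\colon X\to Y$ be a factor map and $p$ a continuous pseudometric on $X$ with $\lambda(p)=0$ for all $\lambda\in\mathcal{M}_G(RP(\pi))$. For every $\epsilon>0$ there are $\delta>0$ and a non-empty finite $F\subseteq G$ such that $A_Fp<\epsilon$ and $D_p<\epsilon$ on $K_\delta(\pi)$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:variational}(i) provides $F$ with $A_Fp<\epsilon$ on $RP(\pi)$. The nested compact sets $K_\delta(\pi)\cap\{A_Fp\ge\epsilon\}$ have empty intersection, so one of them is empty. For this $\delta$, apply Lemma \ref{lem:variational}(i) to $K_\delta(\pi)$.
\end{proof}

The equivalence of (i) and (iii) in the next lemma is \cite[Theorem 8.1]{H}. We give a proof to keep the article self-contained. The relative product argument is taken from \cite{LTY, FGL}.

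\begin{lemma}\label{lem:topoiso}
For a factor map $\phi\colon X\to Y$ the following are equivalent.
\begin{itemize}
\item[(i)] $\phi$ is topo-isomorphic.
\item[(ii)] Every $\lambda\in\mathcal{M}_G(R(\phi))$ is concentrated on $\Delta_X$.
\item[(iii)] $R(\phi)\subseteq BP$.
\end{itemize}
\end{lemma}
\begin{proof}
Lemma \ref{lem:variational}(i) shows that (ii) and (iii) are equivalent.

'(i)$\Rightarrow$(ii)': Let $\mu$ be the average of the two marginals of $\lambda$, and let $\phi$ be injective on a Borel set $X_0$ with $\mu(X_0)=1$. Then $\lambda$ is concentrated on $X_0^2\cap R(\phi)\subseteq\Delta_X$.

'(ii)$\Rightarrow$(i)': Let $\mu\in\mathcal{M}_G(X)$ have the disintegration $\int\mu_y\,d\nu(y)$ over $\nu=\phi_*\mu$. The measure $\int\mu_y\times\mu_y\,d\nu(y)$ belongs to $\mathcal{M}_G(R(\phi))$, so almost every $\mu_y$ is a point mass. Thus the Borel set $\{x;\ \mu_{\phi(x)}=\delta_x\}$ has full measure, and $\phi$ is injective on it.
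\end{proof}

\section{Decomposing and combining factor maps}\label{sec:decomposition}

\subsection{Decomposition for arbitrary actions}

We add a fifth condition to those of the introduction. By Lemma \ref{lem:variational} we have $D(u)=\inf_F\sup_gA_Fd(g.u)$. Condition (v) is therefore (M) with the extra demand that one averaging set $F$ serves for all pairs.

\begin{theorem}\label{the:structure}
For any factor map $\pi\colon X\to Y$ the following are equivalent.
\begin{itemize}
\item[(i)] $\pi$ is mean equicontinuous.
\item[(ii)] $\pi=\psi\circ\phi$ with $\phi\colon X\to Z$ topo-isomorphic and $\psi\colon Z\to Y$ equicontinuous.
\item[(iii)] $RP(\pi)=BP(\pi)$.
\item[(iv)] Every $\lambda\in\mathcal{M}_G(RP(\pi))$ is concentrated on $\Delta_X$.
\item[(v)] For every $\epsilon>0$ there are $\delta>0$ and a non-empty finite $F\subseteq G$ such that $A_Fd(g.u)<\epsilon$ whenever $g\in G$, $u\in R(\pi)$ and $d(u)<\delta$.
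\end{itemize}
In any decomposition as in (ii) we have $R(\phi)=BP(\pi)$.
\end{theorem}
\begin{proof}
'(i)$\Rightarrow$(ii)': The invariant equivalence relation $BP(\pi)$ is closed by Definition \ref{def:ME}. Let $\phi\colon X\to Z:=X/BP(\pi)$ be the quotient map and $\psi\colon Z\to Y$ the induced map. By Lemma \ref{lem:topoiso}, $\phi$ is topo-isomorphic.

Suppose that $\psi$ is not equicontinuous. Since $\hat\phi(R(\pi))=R(\psi)$, there are $\epsilon>0$, $u_n\in R(\pi)$ and $g_n\in G$ with
\[d_Z(\hat\phi(u_n))\to0\qquad\text{and}\qquad d_Z(\hat\phi(g_n.u_n))\ge\epsilon.\]
Passing to a subsequence, let $u_n\to u$ and $g_n.u_n\to v$. Then $u\in R(\phi)=BP(\pi)$, so one implication in Definition \ref{def:ME} gives $D(u_n)\to0$. By invariance $D(g_n.u_n)\to0$, and the other implication gives $v\in BP(\pi)=R(\phi)$. This contradicts $d_Z(\hat\phi(v))\ge\epsilon$.

'(ii)$\Rightarrow$(iii)': Equicontinuity of $\psi$ implies $RP(\psi)=\Delta_Z$, and hence $RP(\pi)\subseteq R(\phi)$. With Lemma \ref{lem:topoiso} we obtain
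\[RP(\pi)\subseteq R(\phi)\subseteq BP(\pi)\subseteq RP(\pi).\]
This also proves the last assertion of the theorem.

'(iii)$\Rightarrow$(iv)': Apply Lemma \ref{lem:variational}(i) to $K=RP(\pi)$.

'(iv)$\Rightarrow$(v)': Apply Lemma \ref{lem:neighbourhood} to $p=d$.

'(v)$\Rightarrow$(i)': Let $\epsilon>0$ and choose $\delta$ and $F$ as in (v). Then $A_Fd\le\epsilon$ on $K_\delta(\pi)$, and Lemma \ref{lem:variational}(i) gives $D\le\epsilon$ on $K_\delta(\pi)$. Let $u_n\to u$ in $R(\pi)$. If $D(u_n)\to0$, then $\check d(u_n)\to0$, so $u\in K_\delta(\pi)$ and $D(u)\le\epsilon$. If $D(u)=0$, then $\check d(u)=0$. By upper semicontinuity $\check d(u_n)<\delta$, and hence $D(u_n)\le\epsilon$, for all large $n$. As $\epsilon$ was arbitrary, (i) follows.
\end{proof}

Topological entropy is preserved by equicontinuous factor maps \cite{Yan}, and by topo-isomorphic ones because of the variational principle. Hence \cite[Corollary 1.2]{H} needs no hypothesis on $X$.

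\begin{corollary}
Every mean equicontinuous factor map preserves topological entropy.
\end{corollary}

\subsection{Combining factor maps}

For weakly mean equicontinuous actions the next statement is contained in \cite[Proposition 5.3 and Theorem 8.4]{H}.

\begin{proposition}\label{pro:lifting}
Let $\phi\colon X\to Z$ be topo-isomorphic. A sequence $(u_n)$ in $X^2$ satisfies $D(u_n)\to0$ if and only if $D(\hat\phi(u_n))\to0$.
\end{proposition}
\begin{proof}
Put $p:=d_Z\circ\hat\phi$, so that $D(\hat\phi(u))=D_p(u)$. By Lemma \ref{lem:topoiso}, the continuous functions $\lambda\mapsto\lambda(d)$ and $\lambda\mapsto\lambda(p)$ have the same zeros in the compact set $\mathcal{M}_G(X^2)$. For any sequence $(\lambda_n)$ in this set we therefore have $\lambda_n(d)\to0$ if and only if $\lambda_n(p)\to0$. On the other hand, for $q\in\{d,p\}$, Lemma \ref{lem:variational}(ii) shows that $D_q(u_n)\to0$ if and only if $\lambda_n(q)\to0$ for every choice of $\lambda_n\in\mathcal{M}_G(\overline{G.u_n})$.
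\end{proof}

\begin{theorem}\label{the:composition}
Let $\phi\colon X\to Z$ be topo-isomorphic and let $\psi\colon Z\to Y$ be a factor map. Then $\pi:=\psi\circ\phi$ is mean equicontinuous if and only if $\psi$ is.
\end{theorem}
\begin{proof}
Let $u_n\to u$ in $R(\pi)$. We apply Proposition \ref{pro:lifting} to $(u_n)$ and to the constant sequence $u$. It shows that the equivalence in Definition \ref{def:ME} holds for $(u_n)$ if and only if it holds for $(\hat\phi(u_n))$. So $\pi$ is mean equicontinuous if $\psi$ is.

Conversely, let $\pi$ be mean equicontinuous and let $v_n\to v$ in $R(\psi)$. Every subsequence of $(v_n)$ has a further subsequence that is the image of a convergent sequence in $R(\pi)$. Along the latter, $D(v_n)\to0$ is equivalent to $D(v)=0$. Hence the same is true for the whole sequence.
\end{proof}

\section{The property (M) over a minimal base}\label{sec:minimal}

\subsection{Continuity of the Weyl pseudometric}

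The following lemma replaces a convergent sequence in $R(\pi)$ by one that lies in a single minimal set, at the cost of a small error in $\check d$.

\begin{lemma}\label{lem:key}
Let $\pi\colon X\to Y$ be a factor map with $Y$ minimal. Let $\delta>0$ and let $(x_n,x_n')\to(x,x')$ in $R(\pi)$. After passing to a subsequence, there are a minimal set $M\subseteq R(\pi)$ and pairs $(a_n,a_n')\to(a,a')$ in $M$ such that $\pi(a_n)=\pi(x_n)$, $\pi(a)=\pi(x)$ and
\[\check d(x_n,a_n),\quad \check d(x_n',a_n'),\quad \check d(x,a),\quad \check d(x',a')\]
are smaller than $\delta$ for all $n$.
\end{lemma}
\begin{proof}
For $k\ge1$ consider the closed invariant set
\[E_k:=\{w\in X^k;\ \pi(w_i)=\pi(w_j)\text{ and }\check d(w_i,w_j)\ge\delta\text{ for all }i\ne j\}.\]
We have $E_1=X$. Since $\check d\le d$ and $X$ is compact, $E_k$ is empty for large $k$. Let $N$ be the largest index with $E_N\ne\emptyset$, and choose a minimal set $W\subseteq E_N$.

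As $Y$ is minimal, the map $W\to Y$, $w\mapsto\pi(w_1)$, is onto. Choose $w^{(n)}\in W$ over $\pi(x_n)$. Passing to a subsequence, let $w^{(n)}\to w$. Then $w\in W$ lies over $\pi(x)$. Since $E_{N+1}$ is empty, neither $x$ nor $x'$ can be appended to $w$. So there are indices $i$ and $j$, possibly equal, with
\[\check d(x,w_i)<\delta\qquad\text{and}\qquad\check d(x',w_j)<\delta.\]
By upper semicontinuity, $\check d(x_n,w^{(n)}_i)<\delta$ and $\check d(x_n',w^{(n)}_j)<\delta$ for all large $n$, and we discard the remaining $n$. Let $M$ be the image of $W$ under the projection onto the coordinates $(i,j)$. It is a minimal subset of $R(\pi)$, and the images of $w^{(n)}$ and $w$ are the required pairs.
\end{proof}

We say that a pseudometric $\rho$ on $X$, not necessarily continuous, is \emph{$\pi$-small} if (M) holds with $\rho$ in place of $D$. If $\rho$ is also invariant, then for each $\epsilon>0$ there is $\delta>0$ such that
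\begin{equation}\label{eq:small}
u\in R(\pi)\ \text{ and }\ \check d(u)<\delta\quad\Longrightarrow\quad\rho(u)<\epsilon.
\end{equation}

\begin{proposition}\label{pro:continuity}
Let $\pi\colon X\to Y$ be a factor map with $Y$ minimal, and let $p$ be a continuous pseudometric on $X$. If $D_p$ is $\pi$-small, then it is continuous on $R(\pi)$.
\end{proposition}
\begin{proof}
Otherwise there are $\epsilon>0$ and $(x_n,x_n')\to(x,x')$ in $R(\pi)$ with $|D_p(x_n,x_n')-D_p(x,x')|\ge4\epsilon$ for all $n$. Choose $\delta$ as in \eqref{eq:small} for $\rho=D_p$ and apply Lemma \ref{lem:key}. The four pairs displayed there lie in $R(\pi)$, so $D_p<\epsilon$ on each of them. The triangle inequality gives
\[|D_p(x_n,x_n')-D_p(a_n,a_n')|<2\epsilon\qquad\text{and}\qquad|D_p(x,x')-D_p(a,a')|<2\epsilon.\]
Since $M$ is minimal, $D_p(a_n,a_n')=D_p(a,a')$ by Lemma \ref{lem:variational}(ii). This is a contradiction.
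\end{proof}

\begin{theorem}\label{the:minimal}
For a factor map $\pi\colon X\to Y$ onto a minimal action the following are equivalent.
\begin{itemize}
\item[(i)] $\pi$ satisfies (M).
\item[(ii)] $D$ is continuous on $R(\pi)$.
\item[(iii)] $\pi$ is mean equicontinuous.
\item[(iv)] $\pi=\psi\circ\phi$ with $\phi$ topo-isomorphic and $\psi$ equicontinuous.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition \ref{pro:continuity} with $p=d$ shows that (i) implies (ii), and (ii) implies (iii) by Definition \ref{def:ME}. Theorem \ref{the:structure} shows that (iii) and (iv) are equivalent. Together with Lemma \ref{lem:neighbourhood}, it also shows that (iii) implies (i).
\end{proof}

We obtain a relative version of the dichotomy of Li, Tu and Ye \cite{LTY}. For the connection between relative mean sensitivity and entropy, see \cite{Ou}.

\begin{corollary}\label{cor:dichotomy}
For a factor map $\pi\colon X\to Y$ between minimal actions, exactly one of the following holds.
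\begin{itemize}
\item[(a)] $\pi=\psi\circ\phi$ with $\phi$ topo-isomorphic and $\psi$ equicontinuous.
\item[(b)] There is $c>0$ such that every non-empty open set contains points $x,x'$ with $\pi(x)=\pi(x')$ and $D(x,x')\ge c$.
\end{itemize}
\end{corollary}
\begin{proof}
By Theorem \ref{the:minimal}, (a) is equivalent to (M), which excludes (b). Suppose that (b) fails and let $\epsilon>0$. There is a non-empty open set $U$ with $D<\epsilon$ on $U^2\cap R(\pi)$. The translates of $U$ share this property and cover $X$. A Lebesgue number of this cover serves as $\delta$ in (M).
\end{proof}

\subsection{Intermediate factors}

Let $S(\pi)$ be the union of the supports of all measures in $\mathcal{M}_G(RP(\pi))$.

\begin{theorem}\label{the:intermediate}
Let $\phi\colon X\to Z$ and $\psi\colon Z\to Y$ be factor maps with $Y$ minimal, and put $\pi:=\psi\circ\phi$. Then $\psi$ is mean equicontinuous if and only if $S(\pi)\subseteq R(\phi)$.
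\end{theorem}
\begin{proof}
Let $\psi$ be mean equicontinuous and $\lambda\in\mathcal{M}_G(RP(\pi))$. The measure $\hat\phi_*\lambda$ belongs to $\mathcal{M}_G(RP(\psi))$, so it is concentrated on $\Delta_Z$ by Theorem \ref{the:structure}. Hence the support of $\lambda$ lies in the closed set $R(\phi)$.

Conversely, let $S(\pi)\subseteq R(\phi)$ and put $p:=d_Z\circ\hat\phi$. Then $\lambda(p)=0$ for all $\lambda\in\mathcal{M}_G(RP(\pi))$. By Lemma \ref{lem:neighbourhood}, $D_p$ is $\pi$-small, so it is continuous on $R(\pi)$ by Proposition \ref{pro:continuity}. Now $D_p$ is the pullback of the Weyl pseudometric of $Z$ under $\hat\phi\colon R(\pi)\to R(\psi)$. This continuous surjection between compact metric spaces is a quotient map. Therefore the Weyl pseudometric of $Z$ is continuous on $R(\psi)$, and $\psi$ is mean equicontinuous.
\end{proof}

Thus, over a minimal base, the smallest closed invariant equivalence relation containing $S(\pi)$ defines the maximal intermediate factor that is mean equicontinuous over $Y$. Furthermore, if $\psi\circ\phi$ is mean equicontinuous, then so is $\psi$. Example \ref{exa:intermediate} shows that this fails for general bases.

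\subsection{The bases over which (M) suffices}

The construction below was suggested by the slowly moving orbits in \cite[Example 5.3]{DW}, which underlie \cite[Example 6.2]{H}.

\begin{theorem}\label{the:bases}
An action $Y$ is a finite union of minimal sets if and only if every factor map onto $Y$ that satisfies (M) is mean equicontinuous.
\end{theorem}
\begin{proof}
If $Y$ is a finite union of minimal sets, these sets are clopen, and we apply Theorem \ref{the:minimal} over each of them.

Now assume that $Y$ is not such a union. Then some minimal set $Y_0$ is not open. Indeed, if all minimal sets were open, the complement of their union would be closed and invariant and would contain no minimal set. It would thus be empty, and by compactness there would be only finitely many minimal sets. Fix $y_0\in Y_0$ in the closure of $Y\setminus Y_0$.

Enumerate $G=\{h_1,h_2,\dots\}$. Let $\ell(g)$ be the least value of $i_1+\dots+i_m$ over all representations $g=h_{i_1}^{\pm1}\cdots h_{i_m}^{\pm1}$ with $m\ge0$. The sets $\{\ell<k\}$ are finite, $\ell(e)=0$, and $|\ell(hg)-\ell(g)|\le\ell(h)$. Equip $\Omega:=[0,1]^G$ with the action $(g.\omega)(h):=\omega(hg)$ and the metric $d_\Omega(\omega,\omega'):=\sum_i2^{-i}|\omega(h_i)-\omega'(h_i)|$. Let $C\subseteq\Omega$ be the set of constant functions. The functions $\omega_k:=\max\{0,1-\ell/k\}$ have finite support, converge to the constant $\mathbf{1}$, and satisfy
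\begin{equation}\label{eq:slow}
|(g.\omega_k)(h)-\omega_k(g)|\le\ell(h)/k\qquad(g,h\in G).
\end{equation}
Since $Y_0$ is invariant, we can choose $y_k\in Y\setminus Y_0$ with $y_k\to y_0$ such that
\begin{equation}\label{eq:near}
\operatorname{dist}(g.y_k,Y_0)<1/k\qquad\text{whenever }\ell(g)<k.
\end{equation}
Consider the invariant subset
\[X:=(Y\times\{\mathbf{0}\})\ \cup\ (Y_0\times C)\ \cup\ \bigcup_{k\ge1}G.(y_k,\omega_k)\]
of $Y\times\Omega$, with the metric $d:=d_Y+d_\Omega$.

To see that $X$ is closed, let $g_n.(y_{k_n},\omega_{k_n})\to(y,\omega)$. After passing to a subsequence we are in one of three cases.
\begin{itemize}
\item Both $k_n$ and $g_n$ are constant. Then $(y,\omega)\in X$.
\item The index $k_n$ is constant and $g_n$ leaves every finite set. Then $\omega=\mathbf{0}$.
\item We have $k_n\to\infty$. By \eqref{eq:slow}, $\omega$ is constant with value $\lim_n\omega_{k_n}(g_n)$. If this value is positive, then $\ell(g_n)<k_n$ for large $n$, and \eqref{eq:near} gives $y\in Y_0$.
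\end{itemize}
In all cases $(y,\omega)\in X$.

Let $\pi\colon X\to Y$ be the projection and $u\in R(\pi)$. If $u$ lies over $Y_0$, then both of its $\Omega$-coordinates are constant functions, so $D(u)=d(u)$. Otherwise both have finite support. Then $d(g.u)\to0$ as $g$ leaves the finite subsets of $G$, so $D(u)=0$. Hence $D\le d$ on $R(\pi)$, and (M) holds. However, the Banach proximal pairs $((y_k,\omega_k),(y_k,\mathbf{0}))$ converge to $((y_0,\mathbf{1}),(y_0,\mathbf{0}))$, where $D=1$. So $\pi$ is not mean equicontinuous.
\end{proof}

\section{Testing a single F\o lner sequence}\label{sec:besicovitch}

A Besicovitch pseudometric need not be constant on minimal sets, so Proposition \ref{pro:continuity} does not carry over. We use the constancy of $\check d$ instead.

\begin{proposition}\label{pro:vanishing}
Let $\pi\colon X\to Y$ be a factor map with $Y$ minimal. Every invariant $\pi$-small pseudometric $\rho\ge\check d$ vanishes on $RP(\pi)$.
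\end{proposition}
\begin{proof}
Let $(x,x')\in RP(\pi)$, and take $(x_n,x_n')\to(x,x')$ in $R(\pi)$ with $\check d(x_n,x_n')\to0$. By \eqref{eq:small} we have $\rho(x_n,x_n')\to0$. Fix $\epsilon>0$. Using \eqref{eq:small} twice, choose $\eta\in(0,\epsilon)$ and then $\delta>0$ such that on $R(\pi)$
\[\check d<3\eta\ \Longrightarrow\ \rho<\epsilon\qquad\text{and}\qquad\check d<\delta\ \Longrightarrow\ \rho<\eta.\]
Apply Lemma \ref{lem:key} with this $\delta$. Since $\check d$ is constant on $M$, for large $n$ we have
\[\check d(a,a')=\check d(a_n,a_n')\le\rho(a_n,a_n')\le2\eta+\rho(x_n,x_n')<3\eta.\]
Hence $\rho(a,a')<\epsilon$, and therefore $\rho(x,x')\le2\eta+\rho(a,a')<3\epsilon$.
\end{proof}

\begin{theorem}\label{the:besicovitch}
Let $Y$ be minimal and let $\mathcal{F}=(F_n)$ be a F\o lner sequence. Assume that $\mathcal{F}$ is two-sided or that $G$ is virtually nilpotent. Then a factor map $\pi\colon X\to Y$ is mean equicontinuous if and only if it satisfies (M$_\mathcal{F}$).
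\end{theorem}
\begin{proof}
Mean equicontinuity implies (M), and hence (M$_\mathcal{F}$). For the converse, scale the metric so that $d\le1$ and define
\[\rho_0:=d,\qquad\rho_{k+1}:=\limsup_{n\to\infty}A_{F_n}\rho_k.\]
By induction, each $\rho_k$ is a Borel pseudometric with $\check d\le\rho_k\le1$. By the reverse Fatou lemma, $\lambda(d)\le\lambda(\rho_k)$ for all $\lambda\in\mathcal{M}_G(X^2)$.

Each $\rho_k$ is $\pi$-small. For $\rho_1=D^\mathcal{F}$ this is the hypothesis. If $\rho_k$ is $\pi$-small and $\epsilon>0$, there is $\delta>0$ with $\rho_k\le\epsilon+d/\delta$ on $R(\pi)$. Averaging gives $\rho_{k+1}\le\epsilon+\rho_1/\delta$ on $R(\pi)$, so $\rho_{k+1}$ is $\pi$-small too.

It now suffices to find $r$ such that $\rho_r$ is invariant. Indeed, Proposition \ref{pro:vanishing} then gives $\lambda(d)\le\lambda(\rho_r)=0$ for all $\lambda\in\mathcal{M}_G(RP(\pi))$, and Theorem \ref{the:structure} applies. If $\mathcal{F}$ is two-sided, we take $r=1$.

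Suppose that $G$ is virtually nilpotent. Take the upper central series of a nilpotent normal subgroup of finite index, and append $G$. This gives normal subgroups $\{e\}=N_0\subseteq\dots\subseteq N_r=G$ of $G$ such that every element of $N_{k+1}/N_k$ has a finite conjugacy class in $G/N_k$. We show by induction that $\rho_k$ is $N_k$-invariant. This is trivial for $k=0$.

Assume it for $k$, and put $Q:=G/N_k$. For $u\in X^2$, the value $\rho_k(g.u)$ depends only on the image of $g$ in $Q$. Let $m_n$ be the image on $Q$ of the uniform distribution on $F_n$. The F\o lner property gives $\sum_{q\in Q}|m_n(bq)-m_n(q)|\to0$ for every $b\in Q$. Let $c\in N_{k+1}$ have image $\bar c\in Q$, and let $B$ be the finite conjugacy class of $\bar c^{-1}$. Since $q\bar c^{-1}=(q\bar c^{-1}q^{-1})q$, we obtain
\begin{align*}
|A_{F_n}\rho_k(c.u)-A_{F_n}\rho_k(u)|
&\le\sum_{q\in Q}|m_n(q\bar c^{-1})-m_n(q)|\\
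&\le\sum_{b\in B}\sum_{q\in Q}|m_n(bq)-m_n(q)|\longrightarrow0.
\end{align*}
Hence $\rho_{k+1}(c.u)=\rho_{k+1}(u)$, which completes the induction.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that Theorem \ref{the:besicovitch} does not extend to all F\o lner sequences in all amenable groups. The idea of using F\o lner sets in the lamplighter group that avoid any given lamp is due to Fuhrmann, Gr\"oger and Hauser \cite{FGH}. Their action is not minimal, and by \cite{FGL} no minimal example exists over a one-point base.

\begin{example}\label{exa:lamplighter}
Let $S\subseteq\{0,1\}^\mathbb{Z}$ be a Sturmian subshift with left shift $\sigma$, and let $\theta\colon S\to\mathbb{T}$ be its factor map onto an irrational rotation. Recall that $S$ is minimal and uniquely ergodic, that $\theta$ is not injective, and that two sequences in one fibre of $\theta$ differ in at most two coordinates.

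The lamplighter group $G$ consists of the elements $t^ka_E$ with $k\in\mathbb{Z}$ and $E\subseteq\mathbb{Z}$ finite, where $a_Ea_{E'}=a_{E\Delta E'}$ and $t^{-1}a_Et=a_{E+1}$. It acts on $X:=S\times\mathbb{Z}/2\mathbb{Z}$ by
\[t.(s,i):=(\sigma s,i),\qquad a_E.(s,i):=\Big(s,\ i+\sum_{j\in E}s_j\Big).\]
On $\mathbb{T}$ let $t$ act by the rotation and let each $a_E$ act trivially. Then $\pi(s,i):=\theta(s)$ is a factor map. We use the metric $d((s,i),(s',i')):=d_S(s,s')+1_{i\ne i'}$.

The element $a_{\{j\}}$ agrees with the flip $(s,i)\mapsto(s,i+1)$ on the set $\{s_j=1\}$, and these sets cover $X$. So invariant sets and invariant measures are preserved by the flip. It follows that $X$ is minimal and uniquely ergodic.

Put
\[F_n:=\{t^ka_E;\ n\le k<2n,\ E\subseteq\{n,\dots,2n-1\}\}.\]
We have $|tF_n\Delta F_n|/|F_n|=2/n$, and $a_{\{0\}}F_n=F_n$ because $a_{\{0\}}t^k=t^ka_{\{k\}}$. As $t$ and $a_{\{0\}}$ generate $G$, the sequence $\mathcal{F}=(F_n)$ is F\o lner.

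Let $((s,i),(s',i'))\in R(\pi)$. For large $n$ the sequences $s$ and $s'$ agree on $[n,\infty)$, so the elements of $F_n$ preserve the difference $i-i'$. Moreover, $d_S(\sigma^ks,\sigma^ks')\to0$ as $k\to\infty$. Hence
\[D^\mathcal{F}((s,i),(s',i'))=1_{i\ne i'}.\]
Thus $D^\mathcal{F}$ is continuous on $R(\pi)$ and (M$_\mathcal{F}$) holds.

Now choose $s,s'$ in one fibre of $\theta$ with $s_j\ne s_j'$ for some $j$. The pair $u:=((s,0),(s',0))$ is proximal, so it belongs to $RP(\pi)$. But $D(u)=D(a_{\{j\}}.u)\ge D^\mathcal{F}(a_{\{j\}}.u)=1$. By Theorem \ref{the:structure}, $\pi$ is not mean equicontinuous.
\end{example}

The second example shows that Theorem \ref{the:intermediate} fails without an assumption on the base.

\begin{example}\label{exa:intermediate}
Let $G=\mathbb{Z}$ act by translation on its one-point compactification $Y=\mathbb{Z}\cup\{\infty\}$. Choose $s\colon\mathbb{Z}\to(0,1]$ such that $s(n+1)-s(n)\to0$ as $|n|\to\infty$, and such that $0$ and $1$ are cluster values of $s(n)$ as $n\to\infty$. In $Y\times[0,1]$ consider the compact sets
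\[Z_1:=Y\times\{0\},\qquad Z_2:=\{(n,s(n));\ n\in\mathbb{Z}\}\cup(\{\infty\}\times[0,1]).\]
We act on $Z:=Z_1\cup Z_2$ by $(n,0)\mapsto(n+1,0)$ and $(n,s(n))\mapsto(n+1,s(n+1))$, fixing all points over $\infty$. Let $X$ be the disjoint union of $Z_1$ and $Z_2$, and let $\phi\colon X\to Z$ and $\psi\colon Z\to Y$ be the natural maps.

Two distinct and sufficiently close points in a fibre of $\pi:=\psi\circ\phi$ are both fixed. So $\pi$ is equicontinuous and $S(\pi)\subseteq\Delta_X$. On the other hand, the pair $((0,0),(0,s(0)))\in R(\psi)$ is proximal, and its orbit closure contains the fixed pair $((\infty,0),(\infty,1))$. By Lemma \ref{lem:variational}(ii) it is not Banach proximal. Hence $\psi$ is not mean equicontinuous.
\end{example}

\end{document}
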